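\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\BT}{\mathrm{BT}_1}
\newcommand{\Gss}{G_{\mathrm{ss}}}
\newcommand{\Pic}{\mathrm{Pic}}

\begin{document}

\title{Superspecial fibers of families of abelian varieties}
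\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the number of superspecial fibers of a family of abelian varieties over a curve in characteristic $p$ in terms of its Faltings height. For principally polarized families we find the best constant for every possible $p$-torsion of the generic fiber. As an application, we compute the Seshadri constant of the Hodge bundle along the superspecial locus of Siegel modular varieties.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
How many superspecial fibers can a family of abelian varieties of given height have? A non-isotrivial semistable family of elliptic curves of height $h$ has exactly $(p-1)h$ supersingular fibers, counted with multiplicity. This is the geometric form of the Eichler--Deuring mass formula \cite{Ig}. In higher dimension one can only expect an inequality, and we determine the optimal one in every dimension and every characteristic. We first write the height as an integral of local lengths and estimate these at the superspecial fibers. We then use Hilbert modular varieties to show that the estimate cannot be improved.

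For a generically ordinary family of dimension $g$, the Hasse invariant gives the sharp bound $(p-1)h/g$. Counts of this kind are used for example in \cite{MST} and \cite{CP}. Non-ordinary families can have many more superspecial fibers: the pencil of abelian surfaces of Moret-Bailly has height $p-1$ and $p^2+1$ such fibers (\cite{MB}, \cite{KO}). In general the Hasse invariants of Ekedahl--Oort strata (\cite{Bo}, \cite{GK2}) give some bound, but their weights can be exponential in $g$, and the problem is to control their vanishing at superspecial points. For K3 surfaces, and hence in effect for $g=2$, the local structure of the strata was found by Ogus \cite{Og}. For large $p$, bounds of order $ph$ can be deduced from the positivity of automorphic bundles \cite{Al}. To our knowledge, the optimal constants for non-ordinary families of dimension $g\geq 3$ were not known.

\subsection{Families over curves}\label{subsec:introcurves}
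Let $k$ be an algebraically closed field of characteristic $p>0$. By a \emph{family} we mean a semi-abelian scheme $\cA$ over a smooth projective connected curve $C/k$ whose generic fiber $A$ is an abelian variety. Let $g=\dim A$ and let $\omega$ be the Hodge bundle of $\cA$, which has rank $g$. The Faltings height of $\cA$ is
\[h(\cA):=\deg\omega.\]
The Verschiebung induces a map $V:\omega\rightarrow\omega^{(p)}$. For $x\in C(k)$, let $m_x$ be the largest $m$ such that $V\equiv0 \bmod \fm_x^m$. By \cite{Oo1}, we have $m_x>0$ if and only if $\cA_x$ is superspecial, that is, a product of supersingular elliptic curves. We always assume that the geometric generic fiber is not superspecial, and we set
\[s(\cA):=\sum_{x\in C(k)}m_x.\]

Let $G$ be the $p$-torsion of the geometric generic fiber. We call it the \emph{type} of $\cA$. By Kraft's classification, $G$ is described by a set $I$ with $2g$ elements, a permutation $\pi$ of $I$ and a function $\varepsilon:I\rightarrow\{\pm1\}$, see Section \ref{subsec:Kraft}. Define
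\begin{equation}\label{eq:defc}
\alpha(i):=\sum_{j\geq1}\frac{\varepsilon(\pi^ji)}{p^j},\qquad
c(G):=\frac12\sum_{\substack{i\in I\\ \varepsilon(i)=\varepsilon(\pi i)}}|\alpha(i)|.
\end{equation}
Our main result is the following (Theorems \ref{thm:inequality} and \ref{thm:optimal}).

\begin{theorem}\label{thm:introA}
Let $G$ be the $p$-torsion of an abelian variety which is not superspecial.
\begin{enumerate}[leftmargin=*, label=({\roman*})]
\item Every family $\cA$ of type $G$ satisfies
\[c(G)\,s(\cA)\leq h(\cA).\]
\item Suppose that $G$ is isomorphic to its Cartier dual. Then for every $c'>c(G)$ there is a principally polarized family $\cA$ of type $G$ with $c's(\cA)>h(\cA)$.
\end{enumerate}
\end{theorem}

The hypothesis of (ii) holds for the type of every principally polarized family. So for these families $c(G)$ is exactly the infimum of $h/s$. We show that it is attained for certain types (Remark \ref{rmk:attained}), but we do not know whether it always is.

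Minimizing $c(G)$ gives bounds which do not refer to the type (Corollaries \ref{cor:bounds} and \ref{cor:sharp}). Write $\Gss$ for the $p$-torsion of a supersingular elliptic curve and $G_2$ for the type of the Moret-Bailly pencil.

\begin{theorem}\label{thm:introB}
Let $\cA$ be a family with $h=h(\cA)>0$, and put $s=s(\cA)$. Let $a$ be the $a$-number and $f$ the $p$-rank of its geometric generic fiber.
\begin{enumerate}[leftmargin=*, label=({\roman*})]
\item We have
\[s\leq\frac{1}{g-a}\cdot\frac{p^2+1}{p-1}\,h.\]
Moreover $s=\frac{p^2+1}{p-1}h$ if and only if $\cA$ has type $G_2\oplus\Gss^{g-2}$.
\item If $f>0$, then $s\leq(p-1)h/f$. Equality occurs for all $1\leq f\leq g$.
\item If $A$ is principally polarized and not supersingular, then $s<(p+1)h$. No constant smaller than $p+1$ works for all $g$.
\end{enumerate}
\end{theorem}

\subsection{Siegel modular varieties}\label{subsec:introSiegel}
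Now let $k=\bar\F_p$ and $g\geq2$, and fix $n\geq3$ prime to $p$. Let $X^\circ$ be a connected component of the moduli space over $k$ of principally polarized abelian varieties of dimension $g$ with full level $n$ structure. Let $X$ be its minimal compactification and $\lambda=\det\omega$, an ample line bundle on $X$. Let $\tilde X\rightarrow X$ be the blow-up of the finite set $\Sigma$ of superspecial points, with exceptional divisor $E$. Put
\[c_0:=\frac{p-1}{p^2+1}.\]
From Theorem \ref{thm:introA} we deduce the following (Theorem \ref{thm:Siegel}).

\begin{theorem}\label{thm:introC}
The Seshadri constant of $\lambda$ along $\Sigma$ is $c_0$. More precisely, the following hold on $\tilde X$.
\begin{enumerate}[leftmargin=*, label=({\roman*})]
\item $\lambda-tE$ is nef if and only if $0\leq t\leq c_0$, and ample if and only if $0<t<c_0$.
\item $\lambda-c_0E$ is semiample and big. The curves which it contracts are exactly the strict transforms of the components of the one-dimensional Ekedahl--Oort stratum.
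\item $\lambda-tE$ is pseudo-effective if and only if $t\leq g/(p-1)$.
\end{enumerate}
\end{theorem}

Section \ref{sec:constant} contains the combinatorics of $c(G)$. In Section \ref{sec:inequality} we prove Theorem \ref{thm:introA} (i) and the bounds in Theorem \ref{thm:introB}. Their optimality is proved in Section \ref{sec:Hilbert}. Section \ref{sec:Siegel} is devoted to Theorem \ref{thm:introC}.

\section{Truncated Barsotti--Tate groups and their constants}\label{sec:constant}
In this section we recall Kraft's classification, bound $c(G)$ from below, and describe the self-dual groups. We write $\BT$ for a truncated Barsotti--Tate group of level one.

\subsection{Kraft's classification}\label{subsec:Kraft}
We work over an algebraically closed field of characteristic $p$. We regard a contravariant Dieudonn\'e module killed by $p$ as a vector space $D$ with linear maps $F:D^{(p)}\rightarrow D$ and $V:D\rightarrow D^{(p)}$. Let $\pi$ be a permutation of a finite set $I$ and let $\varepsilon:I\rightarrow\{\pm1\}$. We attach to $(I,\pi,\varepsilon)$ the module with basis $(e_i)_{i\in I}$ and
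\begin{equation}\label{eq:Kraft}
\begin{aligned}
Ve_i&=e_{\pi i}^{(p)}, & Fe_{\pi i}^{(p)}&=0 &&\text{if }\varepsilon(\pi i)=1,\\
Ve_i&=0, & Fe_{\pi i}^{(p)}&=e_i &&\text{if }\varepsilon(\pi i)=-1.
\end{aligned}
\end{equation}

\begin{theorem}(\cite{Kr}, \cite[Sections 2 and 4]{Mo})\label{thm:Kraft}
The Dieudonn\'e module of every $\BT$ has a basis as in \eqref{eq:Kraft}. Two triples give isomorphic groups if and only if they give the same multiset of periodic sequences $(\varepsilon(\pi^ji))_{j\geq0}$, $i\in I$. If a finite field acts on the group, then the basis can be chosen to consist of eigenvectors.
\end{theorem}

Thus $c(G)$ depends only on $G$. It is nonnegative and additive in direct sums. Cartier duality replaces $\varepsilon$ by $-\varepsilon$. The Hodge subspace is spanned by the $e_i$ with $\varepsilon(i)=1$. The $a$-number is the number of $i$ with $\varepsilon(i)=1$ and $\varepsilon(\pi i)=-1$.

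\begin{lemma}\label{lem:alpha}
For every $i\in I$ we have $|\alpha(i)|\leq1$ and
\begin{equation}\label{eq:recursion}
p\,\alpha(i)=\varepsilon(\pi i)+\alpha(\pi i).
\end{equation}
Moreover $\alpha(i)$ is nonzero and has sign $\varepsilon(\pi i)$.
\end{lemma}
\begin{proof}
The first two assertions are clear from \eqref{eq:defc}. By periodicity $\varepsilon(\pi^ji)=\varepsilon(\pi i)$ for some $j\geq2$. Hence
\[\varepsilon(\pi i)\alpha(i)>\frac1p-\sum_{j\geq2}\frac1{p^j}\geq0.\qedhere\]
\end{proof}

\subsection{A lower bound}
The group $\Gss$ corresponds to a cycle with signs $(+,-)$. The group $G_2$, which is the $p$-torsion of a supersingular abelian surface of $a$-number one, corresponds to a cycle with signs $(+,+,-,-)$. Recall that $c_0=(p-1)/(p^2+1)$.

\begin{proposition}\label{prop:lowerbound}
Let $G$ be a $\BT$ of height $2g$, dimension $g$ and $a$-number $a$. Then
\[c(G)\geq(g-a)c_0.\]
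We have $c(G)=c_0$ if and only if $G\cong G_2\oplus\Gss^{g-2}$.
\end{proposition}
\begin{proof}
If $a=g$ then $c(G)=0$, so assume $a<g$. Give $\R^I$ its standard inner product, and let $S$ be the orthogonal operator $\varphi\mapsto\varphi\circ\pi$. Put $\delta=\frac12(1+S)\varepsilon$. Then $\delta(i)=\varepsilon(\pi i)$ if $\varepsilon(i)=\varepsilon(\pi i)$, and $\delta(i)=0$ otherwise. Hence $\delta$ takes each of the values $1$ and $-1$ exactly $g-a$ times, and $\delta(i)\delta(\pi i)\geq0$ for all $i$.

Put $v=(p-S)^{-1}\varepsilon$ and $u=(p-S)^{-1}\delta=\frac12(1+S)v$. Then $\alpha=Sv$, and Lemma \ref{lem:alpha} gives
\[c(G)=\frac12\langle\delta,\alpha\rangle
=\frac14\langle(p-S)v,(1+S)v\rangle
=\frac{p-1}{4}\left(\|v\|^2+\langle v,Sv\rangle\right)
=\frac{p-1}{2}\|u\|^2.\]
On the other hand $\|\delta\|^2=\langle u,(p-S^{-1})\delta\rangle$ and
\[\|(p-S^{-1})\delta\|^2=(p^2+1)\|\delta\|^2-2p\langle\delta,S\delta\rangle\leq(p^2+1)\|\delta\|^2.\]
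By the Cauchy--Schwarz inequality, $\|u\|^2\geq\|\delta\|^2/(p^2+1)$. Since $\|\delta\|^2=2(g-a)$, this is the asserted bound.

If equality holds, then $(p^2+1)u=(p-S^{-1})\delta$. Applying $p-S$ gives $S^2\delta=-\delta$. Now suppose $c(G)=c_0$. Then $g-a=1$ and equality holds, so $\pi^2$ interchanges the two points in the support of $\delta$. They lie on a cycle with signs $(+,+,-,-)$, and the signs alternate on all other cycles. Hence $G\cong G_2\oplus\Gss^{g-2}$. The converse is immediate from \eqref{eq:defc}.
\end{proof}

\subsection{Self-dual groups}
\begin{definition}\label{def:GdT}
Let $d\geq1$ and $T\subseteq\Z/d\Z$. Put $\eta_i=-1$ for $i\in T$ and $\eta_i=1$ for $i\notin T$. Define $G(d,T)$ to be the $\BT$ given by
\[I=\Z/d\Z\times\{\pm1\},\qquad \pi(i,\sigma)=(i+1,\eta_i\sigma),\qquad\varepsilon(i,\sigma)=\sigma.\]
We write $G_d$ for $G(d,T)$ when $T$ is the complement of $\{0\}$.
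\end{definition}

The group $G(d,T)$ has dimension $d$ and $a$-number $|T|$. We have $G(d,\Z/d\Z)\cong\Gss^d$ and $G(d,\emptyset)\cong G_1^d$, where $G_1$ is the $p$-torsion of an ordinary elliptic curve. For $d=2$ the notation agrees with the earlier one.

\begin{lemma}\label{lem:selfdual}
Every self-dual $\BT$ is a direct sum of groups $G(d,T)$.
\end{lemma}
\begin{proof}
By Theorem \ref{thm:Kraft}, we may assume that the cyclic sequence of signs $w$ on each cycle of $\pi$ has no proper period. The multiset of these cyclic sequences is stable under $w\mapsto-w$. Suppose that $-w$ is not a shift of $w$. Then the pair $\{w,-w\}$ gives $G(d,T)$, where $d$ is the length of $w$ and $\eta_i=w_iw_{i+1}$. If $-w$ is a shift of $w$, then $w$ has even length $2d$ and $w_{i+d}=-w_i$. In this case $w$ alone gives $G(d,T)$, again with $\eta_i=w_iw_{i+1}$.
\end{proof}

Consider the linear equations
\begin{equation}\label{eq:y}
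p\,y_{i+1}-\eta_iy_i=\begin{cases}0&\text{if }i\in T,\\ 1&\text{if }i\notin T,\end{cases}\qquad i\in\Z/d\Z.
\end{equation}
The homogeneous system implies $p^dy_i=\pm y_i$, so it has no nonzero solution in any $\Q$-vector space. Denote by $(y_i^T)$ the unique rational solution of \eqref{eq:y}.

\begin{lemma}\label{lem:y}
We have $\sum_iy_i^T=c(G(d,T))$, and $y_i^T\geq-\frac12$ for all $i$.
\end{lemma}
\begin{proof}
Iterating \eqref{eq:y} gives
\[y_i^T=\sum_{j\geq1,\ i-j\notin T}p^{-j}\eta_{i-j}\eta_{i-j+1}\cdots\eta_{i-1}.\]
Since $\alpha(i,\sigma)=\sigma\sum_{j\geq1}p^{-j}\eta_i\cdots\eta_{i+j-1}$, we get $\sum_iy_i^T=\sum_{i\notin T}\alpha(i,1)$. This is $c(G(d,T))$ by Lemma \ref{lem:alpha}. The formula also shows that $|y_i^T|\leq1$. Hence $p\,y_{i+1}^T\geq-1$ by \eqref{eq:y}.
\end{proof}

\begin{lemma}\label{lem:Gd}
We have
\[c(G_d)=\frac1{p+1}\cdot\frac{p^d-(-1)^d}{p^d+(-1)^d}.\]
A principally polarized abelian variety of dimension $g$ and $a$-number $g-1$ has $p$-torsion $G_d\oplus\Gss^{g-d}$ for a unique $d\leq g$. It is supersingular if and only if $d$ is even.
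\end{lemma}
\begin{proof}
We have
\[c(G_d)=\alpha(0,1)=\frac{\sum_{j=1}^d(-1)^{j-1}p^{-j}}{1-(-1)^{d-1}p^{-d}},\]
which gives the formula. The existence of $d$ follows from Lemma \ref{lem:selfdual}, and its uniqueness from the formula.

For $d=2m+1$, the group $G_d$ consists of two cycles of length $d$, on each of which the signs alternate except for one repetition. These are the $p$-torsion of the minimal $p$-divisible groups $H_{m,m+1}$ and $H_{m+1,m}$. A $p$-divisible group whose $p$-torsion is that of a minimal one is isomorphic to it \cite[Theorem 1.2]{Oo3}. So for odd $d$ the slope $m/d$ occurs, and the abelian variety is not supersingular.

The Ekedahl--Oort strata of $a$-number $g-1$ have elementary sequences $\nu=(0,\ldots,0,1,\ldots,1)$. They are nonempty and have distinct $p$-torsion \cite{Oo2}. A stratum with $\nu_{\lceil g/2\rceil}=0$ lies in the supersingular locus \cite[Theorem 4.8]{CO}. There are $\lfloor g/2\rfloor$ such strata of $a$-number $g-1$, and by the above they all have even $d$. They therefore account for all even $d\leq g$.
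\end{proof}

\section{The height inequality}\label{sec:inequality}
We keep the notation of Section \ref{subsec:introcurves}.

\subsection{Statement and consequences}
\begin{theorem}\label{thm:inequality}
Every family $\cA$ of type $G$ satisfies $c(G)s(\cA)\leq h(\cA)$. Equality holds if $G\cong G_2\oplus\Gss^{g-2}$.
\end{theorem}
The proof is given in Section \ref{subsec:proofinequality}.

\begin{corollary}\label{cor:bounds}
The three inequalities of Theorem \ref{thm:introB} hold, as does the description of equality in its part (i).
\end{corollary}
\begin{proof}
Part (i) follows from Theorem \ref{thm:inequality} and Proposition \ref{prop:lowerbound}. If the $p$-rank is $f$, then $G_1^f$ is a direct summand of $G$. Hence $c(G)\geq f/(p-1)$, which gives (ii).

For (iii) we must show that $c(G)>1/(p+1)$. If $a\leq g-2$, then $c(G)\geq2c_0>1/(p+1)$. If $a=g-1$, then by Lemma \ref{lem:Gd} we have $c(G)=c(G_d)$ with $d$ odd, and this also exceeds $1/(p+1)$.
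\end{proof}

\subsection{The Dieudonn\'e bundle}
A finite base change $C'\rightarrow C$, separable or not, preserves the type and multiplies both $h$ and $s$ by its degree. We use such base changes freely.

\begin{lemma}\label{lem:extension}
After a finite base change, $A[p]$ extends to a $\BT$ $\cG$ over $C$ such that $\omega_\cG=\omega$, and such that $\cG=\cA[p]$ wherever $\cA$ is proper.
\end{lemma}
\begin{proof}
Let $R$ be the completed local ring at a point where $\cA$ is not proper, and let $K_R$ be its fraction field. Let $P/R$ be the Raynaud extension of $\cA$. It is an extension of an abelian scheme by a split torus, and $\omega_P=\omega\otimes R$. There are a lattice $\Lambda$ and a homomorphism $u:\Lambda\rightarrow P(K_R)$ such that $A[p]_{K_R}$ is the $p$-torsion of the $1$-motive $[\Lambda\rightarrow P]$, see \cite[Chapter III, Section 7]{FC}. Up to an isomorphism which is the identity on $P[p]$, this group depends only on $u$ modulo $p\,\mathrm{Hom}(\Lambda,P(K_R))$.

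The valuation identifies $P(K_R)/P(R)$ with the cocharacter lattice of the torus. Make a purely inseparable base change of degree $p$. It has ramification index $p$ at every point, so we can now write $u=u_0+pu_1$ with $u_0(\Lambda)\subseteq P(R)$. The $p$-torsion of the $1$-motive over $R$ defined by $u_0$ is a $\BT$ which extends $A[p]_{K_R}$. It is an extension of $\Lambda/p\Lambda$ by $P[p]$, so its Hodge bundle is $\omega_P$. We glue these groups to $\cA[p]$.
\end{proof}

Let $D$ be the value on $C$ of the Dieudonn\'e crystal of $\cG$. By \cite[Section 4.3]{BBM}, it is a vector bundle of rank $2g$, and both $\omega$ and $B:=\ker(V:D\rightarrow D^{(p)})$ are subbundles of rank $g$. Writing $Q=D/\omega$, we have isomorphisms
\begin{equation}\label{eq:zip}
F:Q^{(p)}\xrightarrow{\sim}B,\qquad V:D/B\xrightarrow{\sim}\omega^{(p)}.
\end{equation}
They give $\deg D=p\deg D$. Hence, with $h=h(\cA)$,
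\[\deg D=0,\qquad\deg Q=-h,\qquad\deg B=-ph.\]

After a further base change, the generic fiber of $D$ has a basis $(e_i)$ as in \eqref{eq:Kraft}. For $t\in\R$, let $D_t\subseteq D$ be the subbundle whose generic fiber is spanned by the $e_i$ with $\alpha(i)\leq t$. By Lemma \ref{lem:alpha} we have $D_0=B$. Let $\ell(t)$ be the length of the torsion subsheaf of $D/(D_t+\omega)$.

The next formula is an integrated form of the construction of generalized Hasse invariants from the canonical filtration, which is due to Oort \cite{Oo2} and Boxer \cite{Bo} (see also \cite{GK2}).

\begin{proposition}\label{prop:mass}
We have
\[2h=\int_{-1}^1\ell(t)\,dt.\]
\end{proposition}
\begin{proof}
Let $\omega_t=\omega\cap D_t$, and let $Q_t$ be the saturation of the image of $D_t$ in $Q$. The cokernel of $D_t/\omega_t\hookrightarrow Q_t$ has length $\ell(t)$, so
\begin{equation}\label{eq:ell}
\ell(t)=\deg\omega_t+\deg Q_t-\deg D_t.
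\end{equation}
By \eqref{eq:Kraft} and \eqref{eq:recursion}, the isomorphisms \eqref{eq:zip} restrict to isomorphisms
\[Q_{pt+1}^{(p)}\xrightarrow{\sim}D_t\quad(t\leq0),\qquad
D_t/B\xrightarrow{\sim}\omega_{pt-1}^{(p)}\quad(t\geq0).\]
Indeed all of these are subbundles, so it suffices to check this at the generic point. Since $Q_t=0$ for $t<-1$ and $\omega_t=\omega$ for $t\geq1$, we obtain
\begin{align*}
\int_{-1}^0\deg D_t\,dt&=\int_{1-p}^1\deg Q_t\,dt=\int_{-1}^1\deg Q_t\,dt,\\
\int_0^1\deg D_t\,dt&=-ph+\int_{-1}^{p-1}\deg\omega_t\,dt=-2h+\int_{-1}^1\deg\omega_t\,dt.
\end{align*}
The proposition follows by integrating \eqref{eq:ell}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:inequality}}\label{subsec:proofinequality}
Let $\psi_t$ be the natural map $D_t\rightarrow D/\omega$ if $t<0$, and the natural map $\omega\rightarrow D/D_t$ if $t\geq0$. In both cases the cokernel of $\psi_t$ is $D/(D_t+\omega)$. The generic rank of $\psi_t$ is
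\[r(t)=\begin{cases}
\#\{i\mid\varepsilon(i)=-1,\ \alpha(i)\leq t\}&\text{if }t<0,\\
\#\{i\mid\varepsilon(i)=1,\ \alpha(i)>t\}&\text{if }t\geq0.
\end{cases}\]
By Lemma \ref{lem:alpha},
\begin{equation}\label{eq:rankintegral}
\int_{-1}^1r(t)\,dt=\sum_{\varepsilon(i)\alpha(i)>0}|\alpha(i)|=2c(G).
\end{equation}

Let $x$ be a point with $m=m_x>0$. Modulo $\fm_x^m$ we have $\omega\subseteq B$. Both are direct summands of rank $g$, so $\omega\equiv B\bmod\fm_x^m$. Now $D_t\subseteq B$ for $t<0$ and $B\subseteq D_t$ for $t\geq0$. Hence $\psi_t\equiv0\bmod\fm_x^m$ for all $t$. Each of the $r(t)$ nonzero elementary divisors of $\psi_t$ at $x$ therefore has valuation at least $m$. Summing over $x$, we get
\[\ell(t)\geq r(t)\,s(\cA).\]
Together with Proposition \ref{prop:mass} and \eqref{eq:rankintegral}, this gives $h\geq c(G)s(\cA)$.

Suppose now that $G\cong G_2\oplus\Gss^{g-2}$. The $e_i$ in $\omega$ have weights $\alpha(i)$ among
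\[c_0,\qquad-\frac{p+1}{p^2+1},\qquad-\frac1{p+1},\]
and the other $e_i$ have the opposite weights. The last two numbers are less than $-c_0$. Hence $D_t\subseteq\omega$ for $t<-c_0$ and $\omega\subseteq D_t$ for $t\geq c_0$, so that $\ell(t)=0$ for these $t$. For the remaining $t$ we have $D_t=B$. The map $\omega\rightarrow D/B$ has generic rank one, so the torsion of its cokernel has length exactly $s(\cA)$. Proposition \ref{prop:mass} now gives $h=c_0s(\cA)$.
\qed

\section{Hilbert modular varieties}\label{sec:Hilbert}
In this section we show that the constant in Theorem \ref{thm:inequality} is optimal.

\begin{theorem}\label{thm:optimal}
Let $G$ be a self-dual $\BT$ which is not a power of $\Gss$, and let $c'>c(G)$. Then there is a principally polarized family $\cA$ of type $G$ with $h(\cA)<c's(\cA)$.
\end{theorem}

\begin{corollary}\label{cor:sharp}
The constants in parts (ii) and (iii) of Theorem \ref{thm:introB} are optimal.
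\end{corollary}
\begin{proof}
For (ii), take the product of $\cE^f$ with a constant superspecial abelian variety, where $\cE$ is a non-isotrivial family of elliptic curves. For (iii), apply Theorem \ref{thm:optimal} to $G_d$ with $d$ odd. By Lemma \ref{lem:Gd} the resulting families are not supersingular, and $c(G_d)$ tends to $1/(p+1)$.
\end{proof}

We will produce curves by the duality theorem of \cite{BDPP}, which holds in every characteristic by \cite[Theorem 2.22]{FL}. We use it in the following form.

\begin{theorem}\label{thm:BDPP}
Let $W$ be an integral projective variety over $k$, $U\subseteq W$ a dense open subset, and $M$ a $\Q$-Cartier divisor on $W$. If $M\cdot\Gamma\geq0$ for every integral curve $\Gamma\subseteq W$ which meets $U$, then $M$ is pseudo-effective.
\end{theorem}

\subsection{Goren--Oort strata}
Fix $d\geq1$. By weak approximation there is a totally real field $L$ of degree $d$ in which $p$ is inert. Let $Y/k$ be the moduli space of abelian varieties of dimension $d$ with an action of $\Oo_L$, an $\Oo_L$-linear principal polarization and a full level $n$ structure, where $n\geq3$ is prime to $p$.

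The first de Rham cohomology of the universal abelian scheme is a sum of eigenbundles $D^i$ of rank two, where $i\in\Z/d\Z$. Each $D^i$ contains a Hodge line bundle $\omega^i$, and the polarization gives $D^i/\omega^i\cong(\omega^i)^{-1}$. We choose the indices so that $V$ maps $D^i$ to $(D^{i+1})^{(p)}$. Let $H_i$ be the zero scheme of the partial Hasse invariant $V:\omega^i\rightarrow(\omega^{i+1})^{\otimes p}$, and put $Y_T=\bigcap_{i\in T}H_i$.

\begin{theorem}(\cite{GO})\label{thm:GO}
For every $T\subseteq\Z/d\Z$, the scheme $Y_T$ is nonempty and smooth of pure dimension $d-|T|$. It is proper if $T\neq\emptyset$.
\end{theorem}

In particular $\sum_iH_i$ has simple normal crossings, and the intersection of all the $H_i$ is the reduced superspecial locus.

Consider a geometric point which lies on $H_i$ exactly for $i\in T$. Its $p$-torsion is $G(d,T)$. To see this, choose a basis \eqref{eq:Kraft} consisting of eigenvectors. Each $D^i$ contains one basis vector of each sign, and $\pi$ maps the basis of $D^i$ to that of $D^{i+1}$. It preserves the signs if and only if $V$ is nonzero on $\omega^i$, that is, if and only if $i\notin T$.

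Now assume $T\neq\emptyset$ and let $Z$ be an irreducible component of $Y_T$. Let $x_i\in\Pic(Z)_\Q$ be the class of $\omega^i$. The class $\lambda=\sum_ix_i$ is ample, since $Z$ is finite over its image in the Siegel modular variety. For $i\in T$, the line $\omega^i|_Z$ is the kernel of $V$ on $D^i$, which $F$ identifies with $(D^{i+1}/\omega^{i+1})^{(p)}$. Therefore
\begin{equation}\label{eq:x}
p\,x_{i+1}-\eta_ix_i=\begin{cases}0&\text{if }i\in T,\\ H_i|_Z&\text{if }i\notin T.\end{cases}
\end{equation}

\begin{lemma}\label{lem:superspecialpoint}
$Z$ contains a superspecial point.
\end{lemma}
\begin{proof}
This is clear if $\dim Z=0$. Otherwise, by \eqref{eq:x} the ample class $\lambda$ is a linear combination of the $H_i|_Z$ with $i\notin T$. So one of these divisors is nonempty, and we conclude by induction on the dimension.
\end{proof}

\subsection{Effective divisors on the blow-up}
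Assume from now on that $\dim Z\geq1$. Let $b:\tilde Z\rightarrow Z$ be the blow-up of the superspecial points. Its exceptional divisor $E$ is nonzero by Lemma \ref{lem:superspecialpoint}. For $j\notin T$, let
\[\tilde H_j:=b^*H_j-E\]
be the strict transform of $H_j\cap Z$. If $Z$ is a curve, this means that $\tilde Z=Z$, that $E$ is the sum of the superspecial points, and that $\tilde H_j=0$. Comparing \eqref{eq:x} with \eqref{eq:y}, we find that in $\Pic(\tilde Z)_\Q$
\begin{equation}\label{eq:congruence}
b^*x_i\equiv y_i^TE\quad\text{modulo the span of the }\tilde H_j,\ j\notin T.
\end{equation}

The proof of the next proposition adapts an argument used in \cite{DK} and \cite{GK1} to bound the weights of mod $p$ Hilbert modular forms: one divides by partial Hasse invariants and then restricts to smaller strata.

\begin{proposition}\label{prop:effective}
Let $\beta$ and $a_j$ be rational numbers such that $\beta E+\sum_{j\notin T}a_j\tilde H_j$ is $\Q$-linearly equivalent to an effective $\Q$-divisor. Then $\beta\geq0$.
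\end{proposition}
\begin{proof}
We use induction on $\dim Z$. If $Z$ is a curve, it suffices to take degrees. Let $\dim Z\geq2$, let $\Delta$ be an effective $\Q$-divisor in the given class, and suppose that $\beta<0$.

We discard the indices with $\tilde H_j=0$. The remaining $\tilde H_j$ are reduced and have no common components. Subtract from $\Delta$ the largest possible multiple of each of them. This changes the $a_j$ but not $\beta$. So we may assume that every $\tilde H_j$ has an irreducible component which is not contained in the support of $\Delta$.

Fix $j$ and such a component. It is the blow-up $\tilde Z'$ attached to a component $Z'$ of $Y_{T'}$, where $T'=T\cup\{j\}$. The divisors $E$ and $\tilde H_i$ with $i\notin T'$ restrict to the corresponding divisors $E'$ and $\tilde H'_i$ on $\tilde Z'$. By \eqref{eq:x} for $Z$ and for $Z'$, the class of $H_j$ restricts on $Z'$ to $p\,x_{j+1}-x_j=-2x_j$. Hence by \eqref{eq:congruence} for $Z'$,
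\[\tilde H_j|_{\tilde Z'}\equiv-(1+2y_j^{T'})E'\quad\text{modulo the span of the }\tilde H'_i,\ i\notin T'.\]
The restriction of $\Delta$ to $\tilde Z'$ is effective, so the induction hypothesis gives
\[\beta-a_j(1+2y_j^{T'})\geq0.\]
We have $1+2y_j^{T'}\geq0$ by Lemma \ref{lem:y}. As $\beta<0$, it follows that $a_j<0$.

This holds for every $j$. So $\beta E+\sum_ja_j\tilde H_j$ has negative degree with respect to an ample divisor on $\tilde Z$, which contradicts the effectivity of $\Delta$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:optimal}}
We may assume that $c'$ is rational. Suppose first that $G=G(d,T)$ with $T\neq\Z/d\Z$. If $T=\emptyset$, we take the $d$-th power of a non-isotrivial family of elliptic curves. Otherwise let $Z$ be a component of $Y_T$. By \eqref{eq:congruence} and Lemma \ref{lem:y},
\[b^*\lambda-tE\equiv(c(G)-t)E\quad\text{modulo the span of the }\tilde H_j.\]
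By Proposition \ref{prop:effective}, the class $b^*\lambda-tE$ is not big for any rational $t>c(G)$. Hence $b^*\lambda-c'E$ is not pseudo-effective. Indeed $b^*\lambda$ is big, so otherwise $b^*\lambda-tE$ would be big for all $0\leq t<c'$.

By Theorem \ref{thm:BDPP}, there is a curve $\Gamma\subseteq\tilde Z$ which is not contained in $E\cup\bigcup_j\tilde H_j$ and satisfies $b^*\lambda\cdot\Gamma<c'E\cdot\Gamma$. Let $\cA$ be the pullback of the universal abelian scheme to the normalization of $\Gamma$. It has type $G$ and height $b^*\lambda\cdot\Gamma$. On $Z$ the zero scheme of $V:\omega\rightarrow\omega^{(p)}$ is the center of the blow-up, so $s(\cA)=E\cdot\Gamma$. This proves the theorem for $G(d,T)$.

In general, by Lemma \ref{lem:selfdual} we can write $G=\Gss^e\oplus\bigoplus_\nu G^\nu$, where each $G^\nu$ is a group of the kind just treated. Write $c'=\sum_\nu c'_\nu$ with $c'_\nu>c(G^\nu)$. Choose principally polarized families $\cA_\nu\rightarrow C_\nu$ of type $G^\nu$ with $h(\cA_\nu)<c'_\nu s(\cA_\nu)$. Let $\Delta_\nu=\sum_xm_x[x]$ be the divisor of superspecial fibers on $C_\nu$. It is nonzero, since $h(\cA_\nu)\geq0$.

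Fix a large integer $N$. By Riemann--Roch there are maps $C_\nu\rightarrow\bP^1$ with polar divisors $N\Delta_\nu$. Let $C$ be the normalization of an irreducible component of the fiber product of the $C_\nu$ over $\bP^1$, with projections $q_\nu:C\rightarrow C_\nu$. Then the $q_\nu^*\Delta_\nu$ are all equal to one divisor $\Delta$. Let $\cA$ be the product of the $q_\nu^*\cA_\nu$ and of $e$ constant supersingular elliptic curves. It is principally polarized of type $G$, and $s(\cA)=\deg\Delta$. Moreover
\[h(\cA)=\sum_\nu\deg(q_\nu)\,h(\cA_\nu)<\sum_\nu c'_\nu\deg(q_\nu^*\Delta_\nu)=c's(\cA),\]
as required.
\qed

\begin{remark}\label{rmk:attained}
If $Z$ is a curve, then \eqref{eq:congruence} gives $h=c(G_d)s$ for the universal family on $Z$. By the last step of the proof, the constant $c(G)$ is therefore attained whenever $G$ is a direct sum of groups $G_d$ and copies of $\Gss$.
\end{remark}

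\section{The superspecial locus of Siegel modular varieties}\label{sec:Siegel}
We return to the setting of Section \ref{subsec:introSiegel} and write $M_t=\lambda-tE$ on $\tilde X$.

\subsection{Curves on the blow-up}
\begin{lemma}\label{lem:intersection}
Let $\Gamma\subset\tilde X$ be an integral curve which meets $X^\circ\setminus\Sigma$, and let $\cA$ be the corresponding family over its normalization. Then $M_t\cdot\Gamma=h(\cA)-t\,s(\cA)$.
\end{lemma}
\begin{proof}
The generic fiber has semistable reduction because $n\geq3$, and $\lambda\cdot\Gamma=h(\cA)$ by \cite[Chapter V, Section 2]{FC}. It remains to show that the entries of $V:\omega\rightarrow\omega^{(p)}$ generate the maximal ideal at each $x\in\Sigma$.

Let $D$ be the first de Rham cohomology of the universal abelian scheme. The subbundle $B=\ker V$ is horizontal for the Gauss--Manin connection, and $B_x=\omega_x$. Hence the derivative at $x$ of the map $\omega\rightarrow D/B$ is the Kodaira--Spencer map. Its entries span the cotangent space, since $\mathrm{Sym}^2\omega\cong\Omega^1_{X^\circ}$.
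\end{proof}

\subsection{Positivity}
We recall three facts.
\begin{enumerate}[leftmargin=*, label=({\alph*})]
\item The locus in $X^\circ$ with $p$-torsion $G_2\oplus\Gss^{g-2}$ is nonempty and of pure dimension one. It is the one-dimensional Ekedahl--Oort stratum \cite{Oo2}.
\item In characteristic $p$, a nef line bundle on a projective scheme is semiample if and only if its restriction to its exceptional locus is \cite[Theorem 0.2]{Ke}. This locus is the closure of the union of the positive-dimensional subvarieties on which the bundle is not big.
\item The prime-to-$p$ Hecke orbit of an ordinary point is Zariski dense in $X^\circ$ \cite{Ch}.
\end{enumerate}
Let $\Xi\subset\tilde X$ be the closure of the locus in (a).

\begin{theorem}\label{thm:Siegel}
The following hold.
\begin{enumerate}[leftmargin=*, label=({\roman*})]
\item $M_t$ is nef if and only if $0\leq t\leq c_0$, and ample if and only if $0<t<c_0$.
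\item $M_{c_0}$ is semiample and big, and its exceptional locus is $\Xi$.
\item $M_t$ is pseudo-effective if and only if $t\leq g/(p-1)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(i) For $t>0$, the class $M_t$ is ample on $E$ and on the boundary of $\tilde X$. On all other curves $M_{c_0}$ has nonnegative degree by Lemma \ref{lem:intersection}, Theorem \ref{thm:inequality} and Proposition \ref{prop:lowerbound}. So $M_0$ and $M_{c_0}$ are nef. The first has degree zero on the curves in $E$. The second has degree zero on the components of $\Xi$, by the last assertion of Theorem \ref{thm:inequality}. Since $M_t$ is ample for small $t>0$, (i) follows.

(ii) Let $W\subseteq\tilde X$ be an integral subvariety of positive dimension which is not contained in $\Xi$. We claim that $M_{c_0}|_W$ is big. We may assume that $W$ meets $X^\circ\setminus\Sigma$. On a dense open subset of $W$ the $p$-torsion has a constant isomorphism class $G$, and $c=c(G)$ exceeds $c_0$ by Proposition \ref{prop:lowerbound}. By Theorems \ref{thm:inequality} and \ref{thm:BDPP}, $M_c|_W$ is pseudo-effective. As $\lambda|_W$ is big and
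\[M_{c_0}=\left(1-\frac{c_0}{c}\right)\lambda+\frac{c_0}{c}M_c,\]
the claim follows. Hence $M_{c_0}$ is big and its exceptional locus is $\Xi$. A numerically trivial line bundle on a projective curve over $\bar\F_p$ is torsion. So $M_{c_0}$ is semiample by (b).

(iii) The Hasse invariant $\det V$ is a nonzero section of $\lambda^{\otimes(p-1)}$ on $X$ which vanishes to order at least $g$ along $\Sigma$. Hence $M_t$ is pseudo-effective for $t\leq g/(p-1)$.

Conversely, let $\cE$ be a non-isotrivial family of elliptic curves. Every family $\cA$ which is prime-to-$p$ isogenous to a base change of $\cE^g$ satisfies $g\,s(\cA)=(p-1)h(\cA)>0$. By (c), the curves defined by the principally polarized families of this kind are Zariski dense in $\tilde X$. For $t>g/(p-1)$ the class $M_t$ is negative on all of them, so it is not big. Since $M_0$ is big, $M_t$ is not pseudo-effective for any such $t$.
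\end{proof}

\begin{corollary}
Let $W\subseteq X$ be an integral closed subvariety of dimension $m\geq1$. Then
\[\sum_{x\in W\cap\Sigma}\mathrm{mult}_x(W)\leq\left(\frac{p^2+1}{p-1}\right)^m(\lambda^m\cdot W).\]
Equality holds if and only if $W$ is the closure of a component of the one-dimensional Ekedahl--Oort stratum.
\end{corollary}
\begin{proof}
The top self-intersection of $M_{c_0}$ on the strict transform $\tilde W$ of $W$ is
\[(\lambda^m\cdot W)-c_0^m\sum_{x\in W\cap\Sigma}\mathrm{mult}_x(W).\]
By Theorem \ref{thm:Siegel} this number is nonnegative, and it vanishes exactly when $\tilde W\subseteq\Xi$.
\end{proof}

\end{document}
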